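\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\res}{\operatorname{res}}

\begin{document}

\begin{center}
{\Large\bf Integrable discretisation of abelian integrals and\\[2mm] Whitham equations on arbitrary algebraic curves}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The discrete hyperelliptic integrals and Whitham-type characteristic speeds of Konopelchenko and Schief are extended to arbitrary branched coverings of the sphere. For every lattice spacing, the discrete holomorphic differentials form a space whose dimension is the genus. If the finite branch points are simple, they obey exact discrete Rauch formulae and generate discrete hodograph equations whose solutions approximate those of the Whitham equations to second order. For real superelliptic curves, the discrete integrals are finite sums, and we obtain speeds which are strictly hyperbolic and genuinely nonlinear throughout the lattice. These include the original hyperelliptic speeds.
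\end{abstract}

\section{Introduction}

Diagonal systems of hydrodynamic type
\begin{equation}\label{W}
x^i_{t^\alpha}=\hat\lambda^i_\alpha(\bx)\,x^i_{t^0},\qquad i=1,\dots,N,\quad \alpha=0,\dots,N-1,\quad \hat\lambda^i_0=1,
\end{equation}
govern the slow modulation of multi-phase solutions of soliton equations \cite{Whi,FFM}. Here, $t^0$ is the spatial variable and the $x^i$ are the branch points of a covering of the sphere. The covering is hyperelliptic for the Korteweg-de Vries equation, but Krichever \cite{Kri94} and Dubrovin \cite{Dub} have attached such Whitham equations to coverings of any degree. In all cases, the sets of speeds solve one linear system
\begin{equation}\label{lin}
\partial_k\hat\lambda^i=A_{ik}(\hat\lambda^k-\hat\lambda^i),\qquad i\neq k,\quad \partial_k=\partial/\partial x^k,
\end{equation}
and Tsarev's method \cite{Tsa} applies. On interchanging dependent and independent variables, (\ref{W}) becomes the hodograph system
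\begin{equation}\label{hod}
\sum_\alpha\hat\lambda^i_\alpha\,\partial_k\hat t^\alpha=0,\qquad i\neq k.
\end{equation}
Throughout, a hat marks a continuous object which has a discrete counterpart.

Konopelchenko and Schief \cite{KS} have used discrete conjugate nets \cite{BK,DS} to discretise (\ref{lin}) and (\ref{hod}) as
\begin{gather}
\Delta_k\lambda^i=C_{ik}(\lambda^k-\lambda^i),\label{dlin}\\
\sum_\alpha\lambda^i_{\alpha[k]}\,\Delta_kt^\alpha=0,\label{dhod}
\end{gather}
where $i\neq k$, the subscript $[k]$ denotes the shift $\bx\to\bx+\delta\be_k$ and $\Delta_kf=f_{[k]}-f$. By the Leibniz rule, the $t^\alpha$ solve (\ref{dhod}) if and only if $\mu^i=\sum_\alpha\lambda^i_\alpha t^\alpha$ solves (\ref{dlin}), and likewise in the continuous case. They found discrete speeds for hyperelliptic curves by replacing each square root by a ratio of Gamma functions, and they posed the superelliptic case as an open problem \cite[\S 6]{KS}. Their method rests on separable solutions of the Euler-Poisson-Darboux system, which are not available for a general curve. They do not show that the denominators in their formulae are non-zero or that the speeds are distinct, and they give no error estimate.

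The discrete Euler-Poisson-Darboux system has since been applied to confocal quadrics \cite{BSST}, but we know of no extension of the discrete Whitham theory. The general approximation theorem of \cite{BMS} constructs discrete conjugate nets locally from Goursat data, with an error of first order. Discrete period matrices of arbitrary coverings have been obtained from triangulations \cite{BB}, without reference to (\ref{dlin}).

Here, we treat arbitrary curves and obtain the following results.
\begin{itemize}
\item[(A)] For every covering of genus $g$ and every $\delta>0$, there is a $g$-dimensional space of discrete holomorphic differentials. Their periods converge with error $O(\delta^2)$ (\S 3).
\item[(B)] If the finite branch points are simple, these differentials lead to exact solutions of (\ref{dlin}) which converge to the Whitham speeds with error $O(\delta^2)$. Wherever the speeds are non-degenerate, every smooth solution of (\ref{hod}) is approximated to the same order by exact solutions of (\ref{dhod}) (\S 4).
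\item[(C)] For superelliptic curves with real branch points, the discrete integrals are finite sums. They generate speeds which are finite, strictly ordered and monotonic on the whole lattice. The speeds of \cite{KS} are a special case (\S 5).
\end{itemize}

The main tool is a Riemann-Hilbert problem with periodic jumps on vertical lines. Problems of this kind are due to Birkhoff and Krichever \cite{Kri04} in the theory of linear difference equations, where lattice shifts appear as isomonodromy transformations \cite{Bor}. Bilinear relations for deformed hyperelliptic integrals go back to Smirnov \cite{Smi}, and the exchange of jumps for a $\bar\partial$-equation is a known device \cite{MM}. Result (C) is a discrete version of a theorem of Levermore \cite{Lev}.

\section{Whitham equations on branched coverings}

\subsection{Differentials and periods}

Let $\zeta:\Sigma\to\C\mathbb{P}^1$ be a covering of degree $d$ by a compact connected Riemann surface of genus $g$, with a canonical basis of cycles $a_\kappa,b_\kappa$. After a rotation of the $\zeta$-plane, its finite branch points lie in the chamber
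\[
\cC=\{\bx\in\C^N:\re x^1<\dots<\re x^N\}.
\]
The vertical lines through the $x^j$ divide the plane into closed strips $S_0,\dots,S_N$, of which the first and last are half-planes. We cut the plane vertically downwards from each $x^j$ and label the sheets. A differential $f\,d\zeta$ then consists of $\C^d$-valued functions $f_j$ on $S_j$ with
\begin{equation}\label{cjump}
f_j=f_{j-1}\ \text{ above }x^j,\qquad f_j=M_jf_{j-1}\ \text{ below }x^j.
\end{equation}
We write the permutation matrices as $M_j=e^{2\pi\ii E_j}$, where $E_j$ is Hermitian with spectrum in $[0,1)$. The differential is regular over $x^j$ if $(\zeta-x^j)^{E_j}f$ is holomorphic there, and regular over $\infty$ if $f=O(|\zeta|^{-1-1/d})$. Keeping the $M_j$ fixed, we obtain a surface $\Sigma_{\bx}$ for each $\bx\in\cC$.

Let $L_j$ be an upward vertical line inside $S_j$. The lifts of these lines are the edges of a cell decomposition of $\Sigma$ whose vertices are the poles of $\zeta$. Hence, every period is a fixed combination of the components of the vectors $J_j=\int_{L_j}f_j\,d\zeta$. Between $L_{j-1}$ and $L_j$, there is one face for each cycle of $M_j$, and the indicator vectors of these cycles span $\ker E_j$. The cocycle conditions therefore read
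\begin{equation}\label{coc}
J_0=J_N=0,\qquad J_j-J_{j-1}\perp\ker E_j.
\end{equation}
Any vectors $J_j$ satisfying (\ref{coc}) are the integrals of a smooth closed form which vanishes near the poles of $\zeta$.

By a {\em functional} $\ell$ we mean a finite linear combination, with constant coefficients, of components of the $J_j$ and of coefficients in the expansion of $f_N$ as $\zeta\to+\infty$.

\subsection{Characteristic speeds}

The covering is called {\em simple} if each $M_j$ is a transposition, with arbitrary ramification over $\infty$. Every compact Riemann surface admits such a covering. In this case, $E_j$ has rank one and $E_jv_j=\frac12v_j$ for a fixed vector $v_j\neq0$. Let $B_i$ be the differential with zero $a$-periods whose only singularity is the double pole $(\zeta-x^i)^{-3/2}v_i\,d\zeta$. By Rauch's formulae, $\partial_kB_i$ is a multiple of $B_k$ for $k\neq i$ (see, e.g., \cite{KK}). Thus, for any functionals $\ell_\alpha$, the ratios
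\begin{equation}\label{cspeed}
\hat\lambda^i_\alpha=\frac{\ell_\alpha(B_i)}{\ell_0(B_i)}
\end{equation}
solve (\ref{lin}) with $A_{ik}=\partial_k\log\ell_0(B_i)$. By the symmetry of the Bergman kernel, (\ref{cspeed}) is the ratio of the normalised differentials dual to $\ell_\alpha$ and $\ell_0$, evaluated at the $i$th ramification point. These are the Whitham speeds of \cite{FFM,Kri94,Dub}.

\section{Discrete abelian integrals}

\subsection{Discrete differentials}

We use the discrete power function of \cite{KS} in the centred form (cf.\ \cite{BSST})
\begin{equation}\label{rho}
\rho_\epsilon(z)=\frac{\Gamma(z+\frac{1-\epsilon}{2})}{\Gamma(z+\frac{1+\epsilon}{2})}=z^{-\epsilon}\bigl(1+O(z^{-2})\bigr),\qquad |\arg z|\leq\tfrac{3\pi}{4}.
\end{equation}
The bracket has a complete asymptotic series in $1/z$, in which the linear term is absent \cite{TE}. For $0\leq\epsilon<1$, the function $\rho_\epsilon$ has no zeros or poles in $\re z\geq0$. Euler's reflection formula gives
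\begin{equation}\label{tau}
\tau_\epsilon(z):=e^{\ii\pi\epsilon}\frac{\rho_\epsilon(z)}{\rho_\epsilon(-z)}=\frac{1+e^{\ii\pi\epsilon}q}{1+e^{-\ii\pi\epsilon}q},\qquad q=e^{2\pi\ii z}.
\end{equation}
This periodic function tends to $1$ as $\im z\to+\infty$ and to $e^{2\pi\ii\epsilon}$ as $\im z\to-\infty$. Accordingly, the matrices
\[
T_j=\tau_{E_j}(z_j),\qquad z_j=(\zeta-x^j)/\delta,
\]
are smoothed versions of the jumps (\ref{cjump}). They take the same values at all points of a lattice $\bx+\delta\mathbb{Z}^N$.

A {\em discrete holomorphic differential} is a collection $h=(h_0,\dots,h_N)$ of meromorphic functions $\C\to\C^d$ such that
\begin{equation}\label{def}
h_j=T_jh_{j-1},\qquad h_j\text{ is holomorphic and }O(|\zeta|^{-1-1/d})\text{ on }S_j.
\end{equation}
We denote the space of these by $\cH(\bx)$. Since $T_j^{\pm1}$ is bounded away from the horizontal line through $x^j$, the decay of $h_j$ persists in wider strips, and so its derivatives decay in $S_j$ as well. Holomorphy on both sides of the line $\re z_j=0$ means that
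\begin{equation}\label{loc}
\rho_{E_j}(z_j)^{-1}h_j=e^{\ii\pi E_j}\rho_{E_j}(-z_j)^{-1}h_{j-1}\quad\text{is holomorphic on }S_{j-1}\cup S_j.
\end{equation}

The discrete abelian integrals are $J_j=\int_{L_j}h_j\,d\zeta$. They satisfy (\ref{coc}) by Cauchy's theorem, because $T_j$ is the identity on $\ker E_j$. Hence, $h$ has well-defined periods $\mathsf a_\kappa,\mathsf b_\kappa$ over the cycles $a_\kappa,b_\kappa$.

\subsection{An area inequality}

We now show that, for every $\delta>0$ and $h\in\cH(\bx)$,
\begin{equation}\label{area}
\sum_{j=0}^N\iint_{S_j}|h_j|^2\,ds\,d\theta\leq\frac{\ii}{2}\sum_{\kappa=1}^g(\mathsf a_\kappa\bar{\mathsf b}_\kappa-\mathsf b_\kappa\bar{\mathsf a}_\kappa),\qquad\zeta=s+\ii\theta.
\end{equation}
In particular, {\em $h$ vanishes if its $a$-periods vanish}. In $S_j$, we set
\[
R(s,\theta)=\int_{\mathbb R}\langle h_j(s+\ii\theta'+\ii\theta),h_j(s+\ii\theta')\rangle\,d\theta',\qquad
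Q(s)=\int_{\mathbb R}\coth\frac{\pi\theta}{\delta}\,\im R\,d\theta,
\]
where $\langle u,v\rangle=\sum u_r\bar v_r$. The integral $Q$ converges since $R(s,0)$ is real, and $Q\to0$ as $s\to\pm\infty$ by the decay of $h$ and its derivative. The Cauchy-Riemann equations give $R_s=-2\ii R_\theta$. Integration by parts and the bound $|R(s,\theta)|\leq R(s,0)$ then yield
\begin{equation}\label{Qs}
Q_s=4R(s,0)+\frac{2\pi}{\delta}\int_{\mathbb R}\frac{R(s,0)-\re R(s,\theta)}{\sinh^2(\pi\theta/\delta)}\,d\theta\geq4R(s,0).
\end{equation}

To find the jump of $Q$ at $s=\re x^j$, we use an orthonormal eigenbasis of $E_j$. The kernel of $E_j$ does not contribute. For an eigenvalue $\epsilon\neq0$, the components of $h_j$ and $h_{j-1}$ have the form $\psi_\pm=(1+e^{\pm\ii\pi\epsilon}q)\phi$, and $q>0$ on the line. With primes denoting values at a second point $\theta'$, the hyperbolic cotangent of $\pi(\theta-\theta')/\delta$ equals $(q'+q)/(q'-q)$, so that
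\[
(\psi_+\bar\psi_+'-\psi_-\bar\psi_-')\coth\frac{\pi(\theta-\theta')}{\delta}=-2\ii\sin(\pi\epsilon)\,(q+q')\,\phi\bar\phi'.
\]
This component therefore changes $Q$ by $-4\sin(\pi\epsilon)\re(m_0\bar m_1)$, where $m_k=\int q^k\phi\,d\zeta$. By (\ref{Qs}), the left-hand side of (\ref{area}) is at most $\sum\sin(\pi\epsilon)\re(m_0\bar m_1)$, summed over all lines and components.

It remains to identify this sum. Let $\eta$ be a smooth closed form which vanishes near the poles of $\zeta$ and has the same integrals $J_j$ as $h$. Between $L_{j-1}$ and $L_j$, we write $\eta=du$. The vector $u$ has a constant value $u_\infty$ at the upper end, and matching at the lower end requires that
\[
u_\infty-J_j=M_j(u_\infty-J_{j-1}).
\]
The components of $J_j$ and $J_{j-1}$ are $m_0+e^{\pm\ii\pi\epsilon}m_1$, so the corresponding component of $u_\infty$ is $m_0$. We apply Stokes' theorem to each face. The terms containing $u-u_\infty$ cancel between adjacent faces, which leaves
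\[
\frac{\ii}{2}\int_\Sigma\eta\wedge\bar\eta=\frac{\ii}{2}\sum_j\langle u_\infty,J_j-J_{j-1}\rangle=\sum\sin(\pi\epsilon)\,m_0\bar m_1.
\]
Riemann's bilinear identity for $\eta$ now gives (\ref{area}).

\subsection{Reduction to a $\bar\partial$-problem}

Existence and convergence are both obtained by transplanting $h$ to a fixed classical surface $\Sigma_{\by}$, $\by\in\cC$. We choose $r_j>0$ so that the strips $|\re(\zeta-y^j)|\leq2r_j$ are disjoint, and we place the lines $L_j$ between them. Let $|x^j-y^j|<r_j/4$. In the $j$th of these strips, we drop the index on $x,y,r,z,E,M,T$, write $\xi=\zeta-y$ and set
\[
G_\pm=(\pm\xi/\delta)^E\rho_E(\pm z)\quad(\pm\re\xi\geq0),\qquad
K=\begin{cases}T,&\im\xi>0,\\ M^{-1}T,&\im\xi<0.\end{cases}
\]
By (\ref{tau}), $G_+=KG_-$ on $\re\xi=0$. For $|\xi|\geq r$, the matrices $G_\pm$ are holomorphic and invertible and tend to $1$ at infinity. The same holds for $K$ if, in addition, $|\re\xi|\leq r/2$. We take the logarithms which vanish at infinity. As $\delta\to0$, they obey
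\begin{equation}\label{est}
\log G_\pm=E\log\frac{\xi}{\zeta-x}+O(\delta^2),\qquad\log K=O(e^{-\pi|\xi|/\delta}).
\end{equation}

Let $\chi_1$ be a smooth cut-off function which is $1$ for $|\xi|\leq r$ and $0$ for $|\xi|\geq2r$. Let $\chi_2(\re\xi)$ be one which is $1$ near $\re\xi=0$ and $0$ for $|\re\xi|\geq r/2$. We define $U=G_\pm$ for $|\xi|\leq r$ and, for $|\xi|\geq r$,
\[
\log U=\begin{cases}\chi_1\log G_++(1-\chi_1)\chi_2\log K,&\re\xi\geq0,\\ \chi_1\log G_-,&\re\xi\leq0.\end{cases}
\]
Then $U=1$ outside the strips, and $U$ has the jump $K$ along $\re\xi=0$. Consequently, $f=U^{-1}h$, with $h=h_j$ to the right of this line and $h=h_{j-1}$ to its left, has the classical jumps (\ref{cjump}) of $\Sigma_{\by}$. In the disc $|\xi|<r$, condition (\ref{loc}) says precisely that $\xi^Ef$ is holomorphic. The holomorphy of $h$ elsewhere is equivalent to
\begin{equation}\label{dbar}
f_{\bar\zeta}=Vf,\qquad V=-\partial_{\bar\zeta}\log U.
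\end{equation}
The potential $V$ vanishes in the discs and decays exponentially. It is a function of $E$ which vanishes on $\ker E$. Hence, it commutes with $M$ and the components of $Vf$ sum to zero. Thus, $Vf\,d\bar\zeta\wedge d\zeta$ is a bounded two-form on $\Sigma_{\by}$ with zero integral.

It follows that there is a unique continuous $(1,0)$-form $\cG f$ with $(\cG f)_{\bar\zeta}=Vf$ whose $a$-periods, taken along fixed chains of lifted lines $L_j$, vanish. By elliptic regularity, $\cG$ is a compact operator on the continuous $(1,0)$-forms. Its norm is bounded by a multiple of $\|V\|=\sup e^{c|\zeta|}|V|$, where $0<c<\pi/\delta$ is fixed. The decay in (\ref{def}) makes the singularities of $f-\cG f$ at the poles of $\zeta$ removable. All steps are reversible, so that the elements of $\cH(\bx)$ correspond one-to-one to the continuous solutions of
\begin{equation}\label{fred}
f-\cG f=\omega_{\by},
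\end{equation}
where $\omega_{\by}$ is holomorphic on $\Sigma_{\by}$ and has the same $a$-periods as $h$.

In a local parameter at a pole of $\zeta$, the form $f$ is the sum of a holomorphic function and the Cauchy transform of $Vf$. This density vanishes there to infinite order. Expansion of the Cauchy kernel therefore gives an asymptotic power series for $f$. Its coefficients are sums of a bounded linear function of $f$ and a bounded bilinear function of $(V,f)$. Since $U=1$ on the $L_j$ and for large $\re\zeta$, every functional $\ell$ is defined on $\cH(\bx)$ and $\ell(h)=\ell(f)$.

\subsection{Existence and continuum limit}

For arbitrary $\delta$, we take $\by=\bx$. The operator $1-\cG$ is injective by (\ref{area}), and hence invertible by the Fredholm alternative.

For small $\delta$, we keep $\by$ fixed and let $\bx$ vary. The replacement of $G_\pm$ by $(\xi/(\zeta-x))^E$ and of $K$ by $1$ produces a potential $\hat V$, for which (\ref{fred}) describes the classical holomorphic differentials on $\Sigma_{\bx}$. By (\ref{est}),
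\begin{equation}\label{VV}
\|V-\hat V\|=O(\delta^2),\qquad\|\hat V\|=O(|\bx-\by|),
\end{equation}
and both potentials are holomorphic in $\bx$. For $\bx$ near $\by$, both equations are thus solved by uniformly convergent Neumann series, and their solutions differ by $O(\delta^2)$. This proves the following statement.

\medskip\noindent
{\bf (A)} {\em For every covering, every $\bx\in\cC$ and every $\delta>0$, the $a$-periods define an isomorphism $\cH(\bx)\to\C^g$. If $\omega\in\cH(\bx)$ and the holomorphic differential $\hat\omega$ on $\Sigma_{\bx}$ have the same fixed $a$-periods then $\ell(\omega)=\ell(\hat\omega)+O(\delta^2)$ for every functional $\ell$, locally uniformly in $\cC$.}

\section{Discrete characteristic speeds and hodograph equations}

In this section, the covering is simple. An edge or face of the lattice is called {\em admissible} if its vertices lie in $\cC$.

\subsection{Discrete Rauch formulae}

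Consider an admissible edge from $\bx$ to $\bx+\delta\be_i$. The shift leaves all $T_j$ unchanged and moves the $i$th dividing line across a single pole $b^i=x^i+\frac34\delta$ of $T_i$. Let $\cH_i(\bx)$ be defined by (\ref{def}), except that $h_i$ may have a simple pole at $b^i$ with residue proportional to $v_i$. This space contains both $\cH(\bx)$ and $\cH(\bx+\delta\be_i)$. We take $L_i$ to the right of $b^i$, so that (\ref{coc}) still holds and the periods agree with those at both vertices.

The identities
\[
\frac{\rho_{1/2}(z)}{z-\frac34}=\rho_{3/2}(z-\tfrac12),\qquad\tau_{1/2}(z)=\tau_{3/2}(z-\tfrac12)
\]
show that $\cH_i(\bx)$ is described by (\ref{loc}) with $x^i$ replaced by $x^i+\frac\delta2$ and $E_i$ by $3E_i$. We make the same replacement in \S 3.3 and take $\by=\bx+\frac\delta2\be_i$. By admissibility, we may choose $r_i>\delta/4$, so that the poles of $G_\pm$ lie inside the disc. The form $f$ now has at most a double pole, without residue, at the $i$th ramification point. If its $a$-periods vanish then $f=\gamma B_i+\tilde f$, where $\gamma$ is constant, $\tilde f$ is continuous and
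\begin{equation}\label{fred2}
\tilde f-\cG\tilde f=\gamma\,\cG B_i.
\end{equation}
The right-hand side is defined since $V$ vanishes near the pole. By the Fredholm alternative, there is a solution $(\gamma,\tilde f)\neq0$. The corresponding element of $\cH_i(\bx)$ has a non-zero residue at $b^i$, for otherwise it would vanish by (\ref{area}). Hence, there is a unique $W_i\in\cH_i(\bx)$ with zero $a$-periods and residue $v_i$, and every element with zero $a$-periods is a multiple of it.

Let $\omega$ have the same $a$-periods at all lattice points. Then $\Delta_i\omega$ lies in $\cH_i$ and has zero $a$-periods. On an admissible face, the poles of $W_{i[k]}$ and $W_i$ at $b^i$ cancel, so that $\Delta_kW_i$ lies in $\cH_k$ and also has zero $a$-periods. We obtain the discrete Rauch formulae
\begin{equation}\label{rauch}
\Delta_i\omega=\gamma_iW_i,\qquad\Delta_kW_i=\beta_{ik}W_k\quad(k\neq i)
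\end{equation}
with scalar coefficients. As the $W_k$ have different poles, cross-differencing yields the discrete Darboux system
\begin{equation}\label{darb}
\Delta_j\beta_{ik}=\beta_{ij[k]}\beta_{jk},\qquad i,j,k\text{ distinct}.
\end{equation}
This is the condition for the system $\Delta_kX_i=\beta_{ik}X_k$ to have a unique solution with each $X_i$ prescribed on the $i$th coordinate axis \cite{BK,DS}.

\subsection{Discrete characteristic speeds}

By (\ref{rauch}), each functional provides a solution $X_i=\ell(W_i)$. We set
\begin{equation}\label{speed}
Y_i=\ell_0(W_i),\qquad\lambda^i_\alpha=\frac{\ell_\alpha(W_i)}{Y_i},\qquad C_{ik}=\frac{\Delta_kY_i}{Y_{i[k]}}.
\end{equation}
The quotient rule shows that $X_i/Y_i$ solves (\ref{dlin}) if and only if $\Delta_kX_i=\beta_{ik}X_k$.

For small $\delta$ and $\bx$ near a fixed $\by$, we solve (\ref{fred2}) with $\gamma=1$ by a Neumann series. The solution is holomorphic in $\bx$ and represents a multiple of $W_i$. By (\ref{VV}), it differs by $O(\delta^2)$ from the solution for $\hat V$, which represents a multiple, close to $1$, of the differential $B_i$ on $\Sigma_{\bx+\delta\be_i/2}$. Both multiples cancel in the speeds, and we arrive at the following statement.

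\medskip\noindent
{\bf (B1)} {\em For every simple covering and every $\delta>0$, the speeds (\ref{speed}) solve (\ref{dlin}) on all admissible faces on which the $Y_i$ are non-zero. Locally uniformly in the region where $\ell_0(B_i)\neq0$, and for small $\delta$, they are holomorphic in $\bx$ and}
\begin{equation}\label{conv}
\lambda^i_\alpha(\bx)=\hat\lambda^i_\alpha(\bx+\tfrac\delta2\be_i)+O(\delta^2).
\end{equation}

\subsection{Convergence of hodograph solutions}

The speeds are attached to edges. It turns out that the hodograph variables belong to the centres of the lattice cells.

\medskip\noindent
{\bf (B2)} {\em Suppose that all $\ell_0(B_i)$ and $\det(\hat\lambda^i_\alpha)$ are non-zero on a box $\by+[0,D]^N\subset\cC$, and let $\hat t^\alpha$ be a $C^3$ solution of (\ref{hod}) near this box. For small $\delta$, there is an exact solution of (\ref{dhod}) on the points of $\by+\delta\mathbb Z^N$ in the box such that, uniformly,}
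\begin{equation}\label{tconv}
t^\alpha(\bx)=\hat t^\alpha\bigl(\bx+\tfrac\delta2(1,\dots,1)\bigr)+O(\delta^2).
\end{equation}

To see this, let $\hat\mu$ be any $C^3$ solution of (\ref{lin}) and write $\tilde\mu^i(\bx)=\hat\mu^i(\bx+\frac\delta2\be_i)$. Taylor expansion about the centre of an $(i,k)$-face gives
\begin{align*}
\Delta_k\tilde\mu^i&=\delta A_{ik}(\hat\mu^k-\hat\mu^i)+O(\delta^3),\\
\tilde\mu^k-\tilde\mu^i&=\bigl(1+\tfrac\delta2(A_{ik}+A_{ki})\bigr)(\hat\mu^k-\hat\mu^i)+O(\delta^2).
\end{align*}
Hence, $\tilde\mu$ solves (\ref{dlin}) up to $O(\delta^3)$ with the coefficients
\[
\tilde C_{ik}=\frac{\delta A_{ik}}{1+\frac\delta2(A_{ik}+A_{ki})}.
\]
We apply this first to $\hat\mu=\hat\lambda_\alpha$. By Cauchy's estimate, the differences $\Delta_k$ of the error in (\ref{conv}) are $O(\delta^3)$, so that
\[
(C_{ik}-\tilde C_{ik})(\lambda^k_\alpha-\lambda^i_\alpha)=O(\delta^3).
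\]
Since the determinant is non-zero, the second factor is bounded away from zero for some $\alpha$. Thus, $C_{ik}=\tilde C_{ik}+O(\delta^3)$.

Now let $\hat\mu^i=\sum_\alpha\hat\lambda^i_\alpha\hat t^\alpha$. By (\ref{darb}), there is an exact solution $\mu$ of (\ref{dlin}) with $\mu^i=\tilde\mu^i$ on the $i$th axis through $\by$. The error $\varepsilon^i=\mu^i-\tilde\mu^i$ vanishes on that axis and obeys
\[
\varepsilon^i_{[k]}=\varepsilon^i+C_{ik}(\varepsilon^k-\varepsilon^i)+O(\delta^3),\qquad C_{ik}=O(\delta).
\]
Induction on the number of steps from $\by$, which is $O(1/\delta)$, shows that $\varepsilon^i=O(\delta^2)$. The relations $\mu^i=\sum_\alpha\lambda^i_\alpha t^\alpha$ define an exact solution of (\ref{dhod}).

Finally, let $\bc$ be the cell centre in (\ref{tconv}). The functions $F^i=\hat\mu^i-\sum_\alpha\hat\lambda^i_\alpha\,\hat t^\alpha(\bc)$ solve (\ref{lin}) and all vanish at $\bc$. Hence, $\partial_kF^i(\bc)=0$ for $k\neq i$. The point $\bx+\frac\delta2\be_i$ has the same $i$th coordinate as $\bc$, so that $F^i=O(\delta^2)$ there. It follows that
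\[
\sum_\alpha\lambda^i_\alpha(\bx)\bigl(t^\alpha(\bx)-\hat t^\alpha(\bc)\bigr)=O(\delta^2),
\]
which implies (\ref{tconv}).

\section{Discrete superelliptic integrals and hyperbolicity}

\subsection{Finite sums}

For a superelliptic curve $Y^m=\prod_i(\zeta-x^i)$, all $M_i$ are the same cyclic permutation. Problem (\ref{def}) splits into scalar problems with exponents $\epsilon^i=l/m$, corresponding to the differentials $P(\zeta)\,d\zeta/Y^l$. We take real branch points and allow arbitrary exponents $\epsilon^i\in(0,1)$. With $\sigma=\sum\epsilon^i$, we set
\[
w_j=\delta^{-\sigma}\prod_{i\leq j}\rho_{\epsilon^i}(z_i)\prod_{i>j}\rho_{\epsilon^i}(-z_i),\qquad\varphi=w_N.
\]
Since $w_j$ has no zeros or poles in $S_j$, Liouville's theorem shows that the scalar solutions are $h_j=e^{-\ii\pi\sum_{i>j}\epsilon^i}Pw_j$ with polynomials $P$ of degree less than $\sigma-1$. Moreover,
\begin{equation}\label{shift}
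w_{j[i]}=\frac{\zeta-a^i}{\zeta-b^i}\,w_j,\qquad a^i=x^i+\tfrac\delta2(1-\epsilon^i),\quad b^i=x^i+\tfrac\delta2(1+\epsilon^i).
\end{equation}

We fix any set $\cJ\subset\{1,\dots,N-1\}$ and position the lattice so that $m_j=(b^{j+1}-a^j)/\delta$ is an integer for $j\in\cJ$. The $m_j\geq1$ nodes
\[
\cN_j=\{a^j,a^j+\delta,\dots,b^{j+1}-\delta\}
\]
lie in $(x^j,x^{j+1})$, where $w_j>0$. For any polynomial $P$, the {\em discrete superelliptic integrals} are defined by
\begin{equation}\label{sum}
I_j[P]=\delta\sum_{\zeta\in\cN_j}P(\zeta)w_j(\zeta),\qquad j\in\cJ.
\end{equation}

For $\deg P<\sigma-1$, these are combinations of the integrals of \S 3. Indeed, both $1-T_j^{-1}$ and $T_{j+1}-1$ are non-zero constant multiples of $(e^{-2\pi\ii(\zeta-a^j)/\delta}-1)^{-1}$. Thus, up to constants, $J_j-J_{j-1}$ and $J_{j+1}-J_j$ are the integrals of $Pw_j$ times this kernel along the two sides of $S_j$, and the residue theorem produces (\ref{sum}).

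The weight $w_j$ vanishes at $a^j-\delta$ and $b^{j+1}$, so differences commute with the summation. By (\ref{shift}) and partial fractions, the sums solve the discrete Euler-Poisson-Darboux system of \cite{KS},
\[
(b^i-b^k)\Delta_i\Delta_kI=\delta\epsilon^k\Delta_iI-\delta\epsilon^i\Delta_kI.
\]

They also converge to second order, that is,
\begin{equation}\label{quad}
I_j[P]=\int_{x^j}^{x^{j+1}}P(\zeta)\prod_i|\zeta-x^i|^{-\epsilon^i}d\zeta+O(\delta^2).
\end{equation}
The factors with $i\neq j,j+1$ are covered by (\ref{rho}). For the other two, we put $\alpha=1-\epsilon^j$, $\beta=1-\epsilon^{j+1}$, $n=m_j-1$ and $\nu=n+\frac12(\alpha+\beta)=(x^{j+1}-x^j)/\delta$. At the node $a^j+k\delta$, the product of the two functions $\rho$ is
\[
\frac{\Gamma(n+\alpha+\beta)}{n!}\int_0^1\binom nks^k(1-s)^{n-k}\,s^{\alpha-1}(1-s)^{\beta-1}ds,
\]
and the prefactor is $\nu^{\alpha+\beta-1}(1+O(\delta^2))$ by (\ref{rho}). For smooth $F$, Taylor's formula shows that the binomial mean of $F((k+\frac\alpha2)/\nu)$ is
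\[
F(s)+\frac1{2\nu}\bigl[(\alpha-(\alpha+\beta)s)F'(s)+s(1-s)F''(s)\bigr]+O(\delta^2).
\]
The bracket times $s^{\alpha-1}(1-s)^{\beta-1}$ is the derivative of $s^\alpha(1-s)^\beta F'$ and integrates to zero. This proves (\ref{quad}).

\subsection{Speeds of Flaschka-Forest-McLaughlin type}

Let $p=|\cJ|$. A real polynomial annihilated by $I_j$ has a zero in the convex hull of $\cN_j$. A non-zero polynomial annihilated by all $I_j$ therefore has degree at least $p$. Hence, there are unique polynomials $P_\alpha$, real and of degree $p+\alpha$, with
\begin{equation}\label{norm}
I_j[P_\alpha]=0\quad(j\in\cJ),\qquad P_\alpha\varphi=\zeta^{p-\sigma}\bigl(\zeta^\alpha+O(\zeta^{-1})\bigr)\quad(\zeta\to+\infty).
\end{equation}
Let $Z_j$ be the interior of the hull of $\cN_j$ if $m_j\geq2$, and the single node if $m_j=1$. The polynomial $P_0$ has one simple zero in each hull and no others. This zero lies in $Z_j$, since otherwise $I_j[P_0]\neq0$.

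If $\bx+\delta\be_i\in\cC$ then $a^i$ lies in no $Z_j$. Indeed, $a^i\in(x^i,x^{i+1})$, and for $i\in\cJ$ it is the first of at least two nodes. Similarly, $b^i-\delta$ lies in no $Z_j$ if $\bx-\delta\be_i\in\cC$. On every admissible edge, we may thus define
\begin{equation}\label{ffm}
\Lambda^i_\alpha=\frac{P_\alpha(a^i)}{P_0(a^i)}.
\end{equation}
The classical speeds $\hat\Lambda^i_\alpha=\hat P_\alpha(x^i)/\hat P_0(x^i)$ are defined in the same way from the integrals (\ref{quad}), as in \cite{FFM}.

\medskip\noindent
{\bf (C1)} {\em The speeds (\ref{ffm}) solve a system (\ref{dlin}) with coefficients independent of $\alpha$, and $\Lambda^i_\alpha(\bx)=\hat\Lambda^i_\alpha(\bx+\frac\delta2\be_i)+O(\delta^2)$. For every $\delta>0$,
\begin{equation}\label{hyp}
\Lambda^i_1<\Lambda^k_1\quad(i<k),\qquad\Delta_i\Lambda^i_1>0
\end{equation}
whenever the edges involved are admissible.}

\medskip
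The inequalities (\ref{hyp}) express strict hyperbolicity and genuine nonlinearity. The proof is based on the identity
\begin{equation}\label{key}
P_{\alpha[k]}-\Lambda^k_\alpha P_{0[k]}=\frac{\zeta-b^k}{\zeta-a^k}\,(P_\alpha-\Lambda^k_\alpha P_0).
\end{equation}
To verify it, we note that the right-hand side is a polynomial $\tilde P$ and that $\tilde Pw_{j[k]}=(P_\alpha-\Lambda^k_\alpha P_0)w_j$. This function vanishes at any node which the shift adds or removes. Thus, $\tilde P$ is annihilated by the shifted sums. By (\ref{norm}), it differs from the left-hand side by a polynomial of degree less than $p$, which must vanish.

Evaluation of (\ref{key}) at $\zeta=a^i$ gives (\ref{dlin}) with
\[
C_{ik}=1-\frac{(a^i-b^k)P_0(a^i)}{(a^i-a^k)P_{0[k]}(a^i)}.
\]
Evaluation at $\zeta=b^k$ gives the second expression $\Lambda^k_\alpha=P_{\alpha[k]}(b^k)/P_{0[k]}(b^k)$. By (\ref{rho}) and (\ref{quad}), the polynomials $P_\alpha$ converge with error $O(\delta^2)$. Since $\frac12(a^k+b^k)=x^k+\frac\delta2$, the average of the two expressions for $\Lambda^k_\alpha$ yields the stated estimate.

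For (\ref{hyp}), let $v=P_1/P_0$, and let $s,t$ be real points outside the $Z_j$ which are separated by a branch point. We write $P_1-v(t)P_0=(\zeta-t)R$ with $R$ monic of degree $p$, so that
\[
\frac{v(s)-v(t)}{s-t}=\frac{R(s)}{P_0(s)}.
\]
The weight $(\zeta-t)w_j$ has a fixed sign on the non-empty set $\cN_j\setminus\{t\}$. Hence, $R$ also has one simple zero in each hull and no others, and the quotient is non-negative. If it vanished then $s$ would be an end point of a hull, and $R$ would have a fixed sign on the remaining nodes. This forces $\cN_j=\{s,t\}$, which is excluded. Thus, the quotient is positive. The choice $(s,t)=(a^i,a^k)$ gives the first inequality in (\ref{hyp}). The choice $(b^i-\delta,a^i)$ gives the second, because $v(b^i-\delta)=\Lambda^i_1(\bx-\delta\be_i)$.

\subsection{The hyperelliptic case}

The setting of \cite[\S 5.1]{KS} is $N=2g+1$, $\epsilon^i=\frac12$, $\cJ=\{2,4,\dots,2g\}$ and
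\[
b^{2k+1}=\delta n^{2k+1},\qquad b^{2k}=\delta(n^{2k}+\tfrac12),\qquad n^i\in\mathbb Z.
\]
We scale $\delta$ to $1$ and write $\rho=\rho_{1/2}(z_1)$. Then $\varphi$ is the integrand of \cite{KS}, and $\varphi/\rho$ is rational. It has simple poles at the nodes and simple zeros at the half-integers between consecutive nodes of each $\cN_{2k}$.

Since $T_{2k+1}T_{2k}=1$, we have $h_{2\kappa-1}=h_N=P\varphi$. The contour integrals of \cite{KS} are therefore our periods over the cycles $L_N-L_{2\kappa-1}$ on one sheet, which we take as the $a$-cycles. The sum of the residues of $P\varphi$ over $\cN_{2k}$ is a fixed non-zero multiple of $I_{2k}[P]$.

Let $\omega=P\varphi$, $\deg P\leq g-1$, have the periods $(1,0,\dots,0)$ and write
\[
W=\Delta_i\omega\sim\zeta^{-3/2}(c_0+c_1\zeta^{-1}+\cdots).
\]
By Cramer's rule, the coefficients of $P$ are, up to a common sign, the ratios of determinants $H_k$ of \cite[\S 4.3]{KS}. The speeds found there are $\lambda^i_\alpha=c_\alpha/c_0$. By (\ref{rauch}), they are a special case of (\ref{speed}). The first set is also of the form (\ref{ffm}).

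\medskip\noindent
{\bf (C2)} {\em In every genus and on every admissible edge, $c_0\neq0$ and $\lambda^i_1=3\Lambda^i_1$. Hence, all speeds of \cite{KS} are finite, and the $\lambda^i_1$ satisfy (\ref{hyp}).}

\medskip
We first construct a discrete primitive $\Phi=r/\rho$ of $\Omega=P_\alpha\varphi$, with $r$ rational. By (\ref{rho}), the equation $\Phi(\zeta+\frac12)-\Phi(\zeta-\frac12)=\Omega$ reads
\begin{equation}\label{prim}
(z_1+\tfrac14)\,r(\zeta+\tfrac12)-(z_1-\tfrac14)\,r(\zeta-\tfrac12)=\Omega/\rho.
\end{equation}
We give $r$ simple poles at the zeros of $\varphi/\rho$. The residue of $\Phi$ at each of these is chosen to be the sum of the residues of $\Omega$ at the preceding nodes of the same set $\cN_{2k}$. Since the total residue over $\cN_{2k}$ is zero, the two sides of (\ref{prim}) then differ by a polynomial. The operator on the left maps $\zeta^k$ to $(k+\frac12)\zeta^k+\cdots$, so this difference is removed by adding a polynomial to $r$. By (\ref{norm}),
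\[
\Phi=2\zeta^{1/2}+O(\zeta^{-1/2})\quad(\alpha=0),\qquad\Phi=\tfrac23\zeta^{3/2}+O(\zeta^{-1/2})\quad(\alpha=1).
\]

Next, (\ref{shift}) gives $W=\tilde Q\varphi/(\zeta-b^i)$ for a polynomial $\tilde Q$ with $\tilde Q(b^i)=\frac12P_{[i]}(b^i)$. This value is non-zero. Indeed, $P_{[i]}$ is a non-zero multiple of the polynomial $P_0$ for the set $\cJ\setminus\{2\}$ at $\bx+\be_i$, and \S 5.2 applies.

The function $\Phi W$ is rational, with poles only at the nodes and at $b^i$. Its expansion at infinity shows that the sum of its finite residues is $2c_0$ for $\alpha=0$ and $\frac23c_1$ for $\alpha=1$. We also compute this sum directly. The function $\Phi$ is constant on each $\cN_{2k}$, because $\Omega$ vanishes midway between consecutive nodes. The residues of $W$ sum to zero over each $\cN_{2k}\cup\cN_{2k[i]}$. For odd $i$, the sum is therefore
\[
\bigl(\Phi(b^i)-\Phi(b^i-1)\bigr)\res_{b^i}W=\Omega(a^i)\res_{b^i}W.
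\]
For $i=1$, we have used here that $\Phi(b^1-1)=0$, as $b^1-1$ is a pole of $\rho$. For even $i$, the only contribution is
\[
W(b^i)\res_{b^i}\Phi=W(b^i)\res_{a^i}\Omega.
\]
In both cases, the sum equals $\gamma P_\alpha(a^i)$, where $\gamma$ is independent of $\alpha$ and is non-zero since $\tilde Q(b^i)\neq0$. Thus, $2c_0=\gamma P_0(a^i)\neq0$ and $\frac23c_1=\gamma P_1(a^i)$, which proves (C2).

\section{Perspectives}

Several questions remain open. Hyperbolicity has been established here only for real superelliptic curves. For a general real covering, we have not determined where the denominators $Y_i$ in (\ref{speed}) vanish or how the speeds are ordered.

The identity (C2) is a discrete form of the symmetry of the Bergman kernel, which underlies the Hamiltonian structure of the Whitham equations \cite{Dub}. A corresponding symmetry of the coefficients $\beta_{ik}$ for general coverings would be a first step towards a discrete Hamiltonian theory.

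Finally, the error estimates hold in compact subsets of $\cC$, whereas the exact identities hold on all admissible faces. It would be of interest to study the discrete hodograph solutions when two branch points are only a few lattice steps apart, since this is where the number of phases changes in the continuous theory.

\end{document}
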